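\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par}
\newcommand{\KL}{D_{KL}}
\allowdisplaybreaks

\begin{document}

\title{\textsc{When Is Spatial Equilibrium Unique? Trade, Migration, and Multiplex Networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the workhorse spatial model in which goods move along a trade network and forward-looking workers move along a migration network. Each layer alone has a unique equilibrium. We settle, in the negative, the question of whether the two together must have one when there are no agglomeration forces. For every trade elasticity, migration elasticity, discount factor and degree of congestion, some geography has several steady states and a continuum of equilibrium paths. The cause is that the layers are supported by different Pareto weights: income shares for trade and population shares for migration. Their disagreement is measured by the ratio of the highest to the lowest wage. We give the exact threshold for this ratio in closed form. At most one equilibrium stays below it, and this fails for every larger threshold. A second condition, which can be checked on a single equilibrium, rules out all others.
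\end{abstract}

\section{Introduction}

Regions are tied together by more than one network. A rural province may sell its crops to one city and send its young workers to another. Two neighboring countries may trade heavily while their border is closed to migrants. Quantitative spatial models therefore combine bilateral trade costs with bilateral migration costs, in static form \citep{TZ} or with forward-looking workers \citep{CDP,KLR}. Their counterfactuals are well defined only if equilibrium is unique. Uniqueness is known for trade when populations are fixed, and for migration when goods prices are fixed. It is also known when all workers share one labor market and congestion outweighs agglomeration. One would thus expect it in any economy without agglomeration forces. For arbitrary trade and migration networks, however, neither a proof nor a counterexample has, to our knowledge, been available.

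Our main contribution is to show that uniqueness fails, and to determine exactly how much the two networks must disagree before it can fail. The approach comes from \citet{LZZ}, who study efficiency under multiplex consumption externalities. They attach to each layer the Pareto weights that rationalize the equilibrium on that layer alone. The equilibrium is efficient when these weights are parallel, and their dispersion measures the loss otherwise. We apply this idea to uniqueness. The trade layer weights locations by income, and the migration layer weights them by population. The two vectors are parallel when wages are equal, and we measure their dispersion by the ratio $r$ of the highest to the lowest wage.

We first compare two equilibria layer by layer. Lemma~\ref{lem.mig} shows that, on average, population is higher where real wages are higher. Lemma~\ref{lem.trade} shows that, on average, real wages are lower where population is higher. These statements would be contradictory if both averages used the same weights.

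We then show that the difference in weights is enough to produce multiplicity. By Theorem~\ref{thm.multiple}, this can happen for all values of the elasticities, however strong congestion is. No condition on elasticities alone can therefore guarantee uniqueness for all geographies.

Next, Theorem~\ref{thm.threshold} gives the exact boundary. Let $\chi$ be the congestion elasticity plus the inverse of the elasticity of migration to a permanent change in real wages. At most one equilibrium path satisfies
\begin{equation}\label{eq.rstar}
r\le r^*:=\Big(1+\chi+\sqrt{\chi^2+2\chi}\Big)^2 ,
\end{equation}
and no larger number has this property. The threshold does not depend on the trade elasticity. Finally, Theorem~\ref{thm.global} gives a condition on the wages and home trade shares of one equilibrium under which no other equilibrium exists.

\paragraph*{Related literature}
\citet{AL} prove uniqueness in a gravity model with fixed populations, and \citet{BGKK} extend this to several sectors. \citet{CCM} treat dynamic labor mobility at given goods prices through a planner's problem. With a single integrated labor market, uniqueness conditions are given by \citet{AA}, \citet{Redding} and \citet{AAT}, and are sharpened for two regions by \citet{KLRC}. \citet{TW} survey the area.

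The closest work allows for bilateral frictions in both layers. \citet{AD}, \citet{KLR} and \citet{AAL} give sufficient conditions in terms of the spectral radius of a matrix of elasticities, in several cases for symmetric costs or for steady states. \citet{AAL} also prove a converse for an abstract class of systems in which each equation has its own unrestricted kernel. That does not by itself yield an economy, where the same costs must enter several equations. Theorem~\ref{thm.multiple} constructs such an economy. Theorems~\ref{thm.threshold} and~\ref{thm.global} cover entire transition paths, with asymmetric and time-varying costs.

Several of our tools are borrowed. Lemma~\ref{lem.mig} is a quantitative form of the monotonicity argument of \citet{LL}; see \citet{GMS} for finite state spaces. Lemma~\ref{lem.trade} rests on the super-Cobb--Douglas property of \citet{MC}, and powers of prices were used to convexify CES exchange economies by \citet{CMPV}. The link between real wages and home shares is that of \citet{ACR}. \citet{FG} show that spatial differences in the marginal utility of income matter for efficiency. Here they determine whether equilibrium can be indeterminate.

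\section{Motivating examples}\label{sec.examples}

Consider two cities, 1 and 2, and two hinterlands, 3 and 4. Each location produces its own good from labor under constant returns, and the elasticity of substitution between goods is $\sigma>1$. Locations 1 and 3 trade freely, as do 2 and 4, and there is no other trade. We start from a symmetric equilibrium in which each city has a share $\eta$ of its pair's income and a share $\lambda$ of its pair's population.

Let $\ell_i$ and $u_i$ be log changes in population and in the real wage. If $d$ is the log change in the ratio of city to hinterland population within a trading pair, the relative wage changes by $-d/\sigma$. To first order,
\[
u_{\text{city}}=-(1-\eta)\,d/\sigma,\qquad u_{\text{hinterland}}=\eta\, d/\sigma .
\]
There are two countries, each with one city and one hinterland. Workers move only within their country, so that $\chi(\ell_i-\ell_j)=u_i-u_j$ for its two locations.

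\paragraph*{Example I (identical layers)}
Let the countries be $\{1,3\}$ and $\{2,4\}$. The equilibrium condition is exactly $\chi d=-d/\sigma$. Hence $d=0$ and the equilibrium is unique.

\paragraph*{Example II (crossed layers)}
Now let the countries be $\{1,4\}$ and $\{2,3\}$, and write $z_1=\ell_1-\ell_4$ and $z_2=\ell_2-\ell_3$. To first order, the two pairs have $d_1=(1-\lambda)z_1+\lambda z_2$ and $d_2=(1-\lambda)z_2+\lambda z_1$. The Jacobian of the equilibrium conditions $\chi z_1-u_1+u_4=0$ and $\chi z_2-u_2+u_3=0$ has eigenvalues
\[
\chi+\frac1\sigma\qquad\text{and}\qquad \chi-\frac{(2\eta-1)(1-2\lambda)}{\sigma}.
\]
If $(2\eta-1)(1-2\lambda)>\sigma\chi$, the determinant is negative, and the argument of Lemma~\ref{lem.degree}(i) below gives a second equilibrium. This occurs, for small $\chi$, when the cities have most of the income and the hinterlands have most of the people.

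\paragraph*{Example III (parallel weights)}
Keep the crossed layers but let $\eta=\lambda$, so that all wages are equal. Both eigenvalues are then positive for every $\chi$. Corollary~\ref{cor.parallel} turns this observation into a global result.

\medskip
In summary, multiplicity can arise without increasing returns when the two layers weight locations differently. Example II requires very mobile workers, since it needs $\sigma\chi<1$. We will see that larger networks remove this requirement.

\section{Model and equilibrium analysis}

\subsection{The model}

There are $n$ locations and dates $t=0,1,\dots$. Location $i$ has productivity $A_{it}>0$, amenity $B_{it}>0$, population $L_{it}$ and wage $w_{it}$. It buys from $j$ at the iceberg cost $\tau_{ijt}\in[1,\infty)$. The trade elasticity is $\theta>0$, and $\sigma:=1+\theta$. Price indices, expenditure shares and market clearing are given by
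\begin{equation}\label{eq.trade}
P_{it}^{-\theta}=\sum_j\Big(\frac{\tau_{ijt}w_{jt}}{A_{jt}}\Big)^{-\theta},\quad
S_{ijt}=\Big(\frac{\tau_{ijt}w_{jt}}{A_{jt}P_{it}}\Big)^{-\theta},\quad
w_{jt}L_{jt}=\sum_iS_{ijt}w_{it}L_{it}.
\end{equation}

A worker's flow utility is $U_{it}=\ln(B_{it}w_{it}/P_{it})-\zeta\ln L_{it}$, where $\zeta\ge0$ measures congestion. Moving from $i$ to $j$ costs $c_{ijt}\in[0,\infty]$, with $c_{iit}=0$. Workers have discount factor $\beta\in(0,1)$ and draw Gumbel taste shocks of scale $\nu>0$, as in \citet{ACM}. Values, migration shares and populations satisfy
\begin{equation}\label{eq.mig}
\begin{gathered}
V_{it}=U_{it}+W_{it},\qquad W_{it}=\nu\ln\sum_j e^{(\beta V_{j,t+1}-c_{ijt})/\nu},\\
m_{ijt}=e^{(\beta V_{j,t+1}-c_{ijt}-W_{it})/\nu},\qquad L_{j,t+1}=\sum_iL_{it}m_{ijt}.
\end{gathered}
\end{equation}

\begin{definition}
Given initial populations $L_0\gg0$, an equilibrium is a sequence $(w_t,L_t,V_t)_{t\ge0}$, with positive wages and bounded values, that satisfies \eqref{eq.trade} and \eqref{eq.mig}. A steady state is a constant equilibrium. Two equilibria coincide if they have the same population path.
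\end{definition}

We use one published result. For any $L_t\gg0$, system \eqref{eq.trade} has a positive solution $w_t$, unique up to scale \citep{AL,AAT}. Equilibria that coincide therefore have the same relative and real wages. We do not study existence of dynamic equilibria in general.

\paragraph*{Modeling discussion}
This is the one-sector, labor-only version of the model of \citet{CDP}. It has no agglomeration force. If fundamentals are constant and moving is impossible after date 0, it reduces to the static model with bilateral migration costs and migration elasticity $\beta/(\nu(1-\beta))$. We summarize the dispersion forces in migration by
\[
\chi:=\zeta+\frac{\nu(1-\beta)}{\beta}>0 .
\]

\subsection{Layer-specific weights}

Given populations, the trade equilibrium is Walrasian. It maximizes a sum of log utilities in which each worker's weight is her wage, the reciprocal of her marginal utility of income. Given flow utilities, migration maximizes a sum of expected utilities in which all workers have the same weight. In the language of \citet{LZZ}, the layer-specific Pareto weights of location $i$ are thus proportional to $w_{it}L_{it}$ and to $L_{it}$. We measure their disagreement by the \emph{wage ratio} of the equilibrium,
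\[
r:=\sup_{t\ge1}\ \max_{i,j}\ \frac{w_{it}}{w_{jt}} .
\]
The weights are parallel at all dates $t\ge1$ if and only if $r=1$.

Take two equilibria with the same initial populations, and mark the second with primes. Write
\[
\ell_{it}:=\ln\frac{L'_{it}}{L_{it}},\qquad
u_{it}:=\ln\frac{w'_{it}/P'_{it}}{w_{it}/P_{it}},\qquad
J_t:=\sum_i(L'_{it}-L_{it})\ell_{it}.
\]
Let $\KL(p\|q):=\sum_jp_j\ln(p_j/q_j)$ denote the Kullback--Leibler divergence. Then $J_t$ is the symmetrized divergence between the two populations, and it is positive unless $L_t=L'_t$.

\begin{lemma}[Migration layer]\label{lem.mig}
Let $D_t:=\sum_i(L'_{it}-L_{it})u_{it}-\chi J_t$. Then $\sum_{t\ge1}\beta^tD_t\ge0$.
\end{lemma}

\begin{lemma}[Trade layer]\label{lem.trade}
At each date, with $S_i:=(S_{ij})_j$:
\begin{enumerate}
\item[(i)] $\displaystyle\sum_iw_i\Big[\theta(L'_i-L_i)u_i+L_i\KL(S_i\|S'_i)+L'_i\KL(S'_i\|S_i)\Big]\le0$;
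\item[(ii)] $\displaystyle\sum_i\sqrt{w_iw'_i}\,\Big[L_i\big(e^{-u_i/2}-1\big)+L'_i\big(e^{u_i/2}-1\big)\Big]\le0$.
\end{enumerate}
\end{lemma}

The terms $(L'_i-L_i)u_i$ enter Lemma~\ref{lem.mig} with equal weights and Lemma~\ref{lem.trade}(i) with weights $w_i$. If $r=1$, the latter gives $D_t\le-\chi J_t$ for $t\ge1$, and the former then forces $J_t=0$.

\begin{corollary}[Parallel weights]\label{cor.parallel}
An equilibrium with $r=1$ is the only equilibrium.
\end{corollary}

\section{Uniqueness properties of equilibrium}

\subsection{Multiplicity without agglomeration}

Can strong congestion or sluggish migration take the place of parallel weights? Our first theorem shows that they cannot.

\begin{theorem}[Multiplicity]\label{thm.multiple}
Fix any $\theta>0$, $\beta\in(0,1)$, $\nu>0$ and $\zeta\ge0$. There is an economy with constant fundamentals such that:
\begin{enumerate}
\item[(i)] trade costs satisfy $\tau_{ii}=1$ and $\tau_{ij}\le\tau_{im}\tau_{mj}$, and moving is free within countries and impossible across them;
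\item[(ii)] there are at least two steady states with the same national populations;
\item[(iii)] from any $L_0$ with these national populations there is a continuum of equilibria, including cycles of every length.
\end{enumerate}
\end{theorem}

The intuition is as follows. Foreign hubs lie on a ring, and the towns of one country sit between them. Each town sells to one neighboring hub and buys from the other. All towns face clockwise except one, which is poor and populous. When workers leave the poor town for the others, each of the others exports and imports more. This raises the wage of its supplier relative to that of its customer. These small changes add up around the ring, and much of the total falls on the terms of trade of the poor town. With enough towns, the fall in its real wage more than justifies the departure. Section~\ref{sec.construct} gives the construction.

\subsection{Multiplex network conditions for uniqueness}

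We now locate the boundary between Corollary~\ref{cor.parallel} and Theorem~\ref{thm.multiple}. Recall $r^*$ from \eqref{eq.rstar}.

\begin{theorem}[Exact threshold]\label{thm.threshold}
Fix any $\theta>0$, $\beta\in(0,1)$, $\nu>0$ and $\zeta\ge0$.
\begin{enumerate}
\item[(i)] If two equilibria have wage ratios with $\sqrt{rr'}\le r^*$, they coincide. In particular, at most one equilibrium has $r\le r^*$.
\item[(ii)] For every $R>r^*$, some economy has two distinct equilibria whose wage ratios are both below $R$.
\end{enumerate}
\end{theorem}

The threshold solves $(r^*+1)/(2\sqrt{r^*})=1+\chi$. The left side is the ratio of the arithmetic to the geometric mean of the extreme weights. It measures what is lost in passing from one layer's weights to the other's, and the right side is the slack that dispersion forces provide.

Part (i) leaves room for a second equilibrium with large wage differences. Home bias in trade removes this possibility.

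\begin{theorem}[Global uniqueness]\label{thm.global}
Suppose an equilibrium has home shares $S_{iit}\ge h>0$ for all $i$ and $t\ge1$, and that its wage ratio is finite and satisfies
\[
1-\frac1r\le h\qquad\text{and}\qquad\frac{(r-1)^2}{r}<2\theta\chi h .
\]
Then it is the only equilibrium.
\end{theorem}

\paragraph*{Example IV}
Let $\beta=0.95$, $\nu=2$ and $\zeta=0$. Then $\chi=2/19$ and $r^*\approx2.48$. Congestion of $\zeta=0.3$ raises $r^*$ to about $5.72$. If $\theta=5$, then even without congestion, a computed path with $r\le2$ and home shares of at least one half is the only equilibrium. In the static model with migration elasticity $1.5$ and no congestion, $r^*=9$.

\begin{remark}
The economies behind Theorem~\ref{thm.threshold}(ii) are static, and some of their locations consume almost none of their own good. The threshold is exact for the model as stated, but may be higher in narrower classes of geographies. The economies behind Theorem~\ref{thm.multiple} have asymmetric trade costs and large wage ratios.
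\end{remark}

\subsection{General trade technologies}

Theorem~\ref{thm.threshold}(i) does not depend on the one-sector structure. Let $P_{it}(w)$ be any differentiable, nondecreasing price index that is homogeneous of degree one and whose logarithm is concave in $\ln w$. Let $S_{ijt}=\partial\ln P_{it}/\partial\ln w_j$, and keep the market-clearing condition in \eqref{eq.trade}. Concavity gives
\begin{equation}\label{eq.concave}
\ln\frac{P'_i}{P_i}\le\sum_jS_{ij}\ln\frac{w'_j}{w_j},
\end{equation}
which is all that the proof of Lemma~\ref{lem.trade}(ii) needs from the price index. The proof of Theorem~\ref{thm.threshold}(i) then applies unchanged. This class is closed under Cobb--Douglas aggregation and under CES aggregation with elasticity above one. It therefore covers many sectors, with location--sector labor markets, provided labor is the only factor and there are no tariffs.

\section{Economies with multiple equilibria}\label{sec.construct}

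In this section, $A$, $B$ and $\tau$ are constant, and locations are partitioned into countries with given populations. For $\delta>0$, call $L\gg0$ a \emph{$\delta$-equilibrium} if it has the given national populations and $L_i^\delta$ is proportional to $B_iw_i/P_i$ within each country, where $w$ solves \eqref{eq.trade}.

\begin{lemma}[From static to dynamic equilibria]\label{lem.static}
Let $L_0$ have the given national populations.
\begin{enumerate}
\item[(i)] Suppose moving is always free within countries and impossible across them. Then any sequence $(L_t)_{t\ge1}$ drawn from a finite set of $(\zeta+\nu/\beta)$-equilibria is an equilibrium population path.
\item[(ii)] Suppose moving is as in (i) at date 0 and impossible afterwards. Then any $\chi$-equilibrium, held from date 1 on, is an equilibrium population path.
\end{enumerate}
\end{lemma}

We specify an economy through a baseline. Let $X$ be a positive matrix, where $X_{ij}$ is the spending of $i$ on $j$, whose $i$th row and $i$th column have the same sum $Y_i$. Let $w^0\gg0$ be any wages. Set
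\begin{equation}\label{eq.calib}
L_i^0=\frac{Y_i}{w_i^0},\quad A_i=w_i^0,\quad
\tau_{ij}=\Big(\frac{\max_kX_{ik}}{X_{ij}}\Big)^{1/\theta},\quad
B_i=\frac{(L_i^0)^\delta P_i^0}{w_i^0},
\end{equation}
where $P^0$ is the price index at $w^0$. Baseline shares are $S^0_{ij}=X_{ij}/Y_i$, so $L^0$ is a $\delta$-equilibrium for its own national populations.

Let $\ell$ and $u$ now denote log deviations from this baseline. Choose a reference location $o$ in each country, and put $z_i=\ell_i-\ell_o$ for its other locations. The vector $z$ parametrizes all positive populations with the given national totals. The $\delta$-equilibria are the zeros of
\[
\Phi_i(z):=\delta z_i-(u_i-u_o).
\]

\begin{lemma}[A second equilibrium]\label{lem.degree}
The map $\Phi$ is smooth.
\begin{enumerate}
\item[(i)] If $\det D\Phi(0)<0$, then $\Phi$ has a zero other than $0$.
\item[(ii)] Let $(X,w^0)$ depend continuously on a parameter in a compact interval, and let $\det D\Phi(0)$ be positive at one end and negative at the other. Then for every small $e>0$, some parameter value has a zero of $\Phi$ with $\|z\|=e$.
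\end{enumerate}
\end{lemma}

We define a baseline $\mathcal E(K,M,s,\varepsilon)$ for odd $K\ge1$, an integer $M\ge2$, $s\ge1$ and $\varepsilon>0$.

\emph{The ring.} There are hubs $0,\dots,M$ and towns $0,\dots,M$, with hub $M+1$ meaning hub $0$. For $m\ge1$, the \emph{customer} of town $m$ is hub $m$ and its \emph{supplier} is hub $m+1$. Town 0 faces the other way: its customer is hub 1 and its supplier is hub 0. Let $C_0=1/2$ and $C_m=s^K/(2M)$ for $m\ge1$. For each $m$:
\begin{itemize}
\item the town spends $C_m$ on itself and $C_m$ on its supplier;
\item the customer spends $C_m$ on the town and $C_m$ on the supplier;
\item the supplier spends $2C_m$ on the customer.
\end{itemize}
Each hub also spends $\varepsilon^{-2}$ on itself.

\emph{The pairs.} For $g=1,\dots,K-1$, pair $g$ consists of a rich and a poor location, each of which spends $s^g$ on the other. We obtain $X$ by adding $\varepsilon$ to every entry of the matrix of flows described so far. Its row and column sums agree.

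\emph{The countries.} Each hub is a country by itself. There are $K$ other countries, each with a poor part and a rich part. The poor part of country $g$ is town 0 if $g=1$, and otherwise the poor member of pair $g-1$. Its rich part consists of towns $1,\dots,M$ if $g=K$, and otherwise of the rich member of pair $g$. The baseline wage is $s$ in rich parts and 1 elsewhere, and the poor parts are the reference locations. As $\varepsilon\to0$, the population of each part of country $g$ tends to $s^{g-1}$.

Define
\[
\gamma=\frac{\theta(1+\theta)}{(2+3\theta)(1+2\theta)},\quad
a=\frac1{(2+3\theta)(1-\gamma)},\quad
\pi_0=\frac{s^K}{s^K+M^2},\quad
\pi_1=\frac{M}{s^K+M^2}.
\]
Note that $0<\gamma<1/4$, $0<a<1$ and $\pi_0+M\pi_1=1$.

\begin{lemma}[The Jacobian]\label{lem.jacobian}
In $\mathcal E(K,M,s,\varepsilon)$, as $\varepsilon\to0$, $\det D\Phi(0)$ converges to a positive multiple of $\det G$, where $G$ is the following $K\times K$ matrix. If $K=1$,
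\[
G=2\delta+2a-a\gamma(M+1)(\pi_0+\pi_1).
\]
If $K\ge3$, then $G_{g,g+1}=G_{g+1,g}=1$ for $g<K$, $G_{gg}=2\delta+2$ for $1<g<K$,
\begin{align*}
G_{11}&=2\delta+1+a(1-\gamma\pi_0), & G_{1K}&=-a\gamma M\pi_0,\\
G_{KK}&=2\delta+1+a(1-\gamma M\pi_1), & G_{K1}&=-a\gamma\pi_1,
\end{align*}
and all other entries are zero.
\end{lemma}

This matrix explains the threshold. With $M\approx s^{K/2}$, the ring amplifies a disturbance in country $K$ by a factor of order $s^{K/2}$ and passes it to country 1. The chain of countries carries it back, damping it by a factor $\sqrt{r^*}$ at each step. In a long chain, amplification prevails when $s>r^*$.

\section{Conclusion}

We have treated trade and migration as two layers of a multiplex network, each with its own Pareto weights. The analysis yields three conclusions. First, the absence of agglomeration does not make spatial equilibrium unique, whatever the elasticities. Second, multiplicity requires the weights to disagree by more than an explicit threshold, which cannot be improved. Third, with home bias, uniqueness can be verified from one computed path. Tariffs, capital accumulation and productivity spillovers remain outside our results.

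\bigskip
\begin{center}{\bf\Large Appendix: Proofs}\end{center}

\begin{proof}[Proof of Lemma \ref{lem.mig}]
Let $v=V'-V$. By \eqref{eq.mig}, for every move with finite cost,
\begin{equation}\label{eq.logm}
\nu\ln\frac{m'_{ijt}}{m_{ijt}}=\beta v_{j,t+1}-v_{it}+u_{it}-\zeta\ell_{it}.
\end{equation}
Since $v$ is bounded, so are $W'-W$, $u-\zeta\ell$ and $\ln(m'/m)$. Hence $\ell_{it}=O(t)$. Total population is constant, so all discounted sums below converge absolutely.

Let $F_{ijt}=L_{it}m_{ijt}$. Its marginals are $L_t$ and $L_{t+1}$. Summing over moves with finite cost and using the log-sum inequality,
\[
\sum_{i,j}(F'_{ijt}-F_{ijt})\ln\frac{m'_{ijt}}{m_{ijt}}
=\sum_{i,j}(F'_{ijt}-F_{ijt})\ln\frac{F'_{ijt}}{F_{ijt}}-J_t\ge J_{t+1}-J_t .
\]
Put $b_t=\sum_i(L'_{it}-L_{it})v_{it}$. Multiplying \eqref{eq.logm} by $F'_{ijt}-F_{ijt}$ and summing gives
\[
\nu(J_{t+1}-J_t)\le\beta b_{t+1}-b_t+\sum_i(L'_{it}-L_{it})u_{it}-\zeta J_t .
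\]
Multiply by $\beta^t$ and sum over $t\ge0$. Because $L_0=L'_0$, the terms in $b$ telescope to zero, and the left side becomes $\nu(1/\beta-1)\sum_{t\ge1}\beta^tJ_t$. Rearranging proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.trade}]
Write $\hat w=w'/w$ and $\hat P=P'/P$. By \eqref{eq.trade}, $\ln(S_{ij}/S'_{ij})=\theta\ln(\hat w_j/\hat P_i)$, so
\begin{equation}\label{eq.kl}
\KL(S_i\|S'_i)=\theta\Big(\sum_jS_{ij}\ln\hat w_j-\ln\hat P_i\Big).
\end{equation}

(i) Multiply \eqref{eq.kl} by $w_iL_i$, sum, and use market clearing:
\begin{equation}\label{eq.first}
\sum_iw_iL_i\KL(S_i\|S'_i)=\theta\sum_iw_iL_iu_i .
\end{equation}
Next, divide the primed market-clearing condition for $j$ by $\hat w_j$ and sum over $j$. Using $x-1\ge\ln x$,
\[
0=\sum_iw_iL'_i\sum_jS'_{ij}\Big(\frac{\hat w_i}{\hat w_j}-1\Big)
\ge\sum_iw_iL'_i\sum_jS'_{ij}\ln\frac{\hat w_i}{\hat w_j}
=\sum_iw_iL'_i\Big(u_i+\frac1\theta\KL(S'_i\|S_i)\Big).
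\]
Multiplying by $\theta$ and combining with \eqref{eq.first} gives (i).

(ii) Equation \eqref{eq.kl} implies \eqref{eq.concave}. By the weighted AM--GM inequality, $\hat P_i^{1/2}\le\sum_jS_{ij}\hat w_j^{1/2}$. Multiplying by $w_iL_i$, summing, and using market clearing, we get $\sum_iw_iL_i(\hat P_i^{1/2}-\hat w_i^{1/2})\le0$. That is,
\[
\sum_i\sqrt{w_iw'_i}\,L_i\big(e^{-u_i/2}-1\big)\le0 .
\]
Exchange the two equilibria and add the two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.multiple}]
We use Lemmas~\ref{lem.static}--\ref{lem.jacobian}, proved below. Take $\delta=\zeta+\nu/\beta$, $K=1$ and $s=M^2$, so that $\pi_0=1/2$. Then $G\le2\delta+2a-a\gamma(M+1)/2$, which is negative for large $M$. Fix such an $M$. For small $\varepsilon$, Lemmas~\ref{lem.jacobian} and~\ref{lem.degree}(i) give two distinct $\delta$-equilibria. By Lemma~\ref{lem.static}(i), each is a steady state, and every sequence of the two is an equilibrium path. This proves (ii) and (iii).

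It remains to check the trade costs. There are no pairs when $K=1$. For small $\varepsilon$, $X_{ii}$ is a largest entry of row $i$, so $\tau_{ii}=1$. By \eqref{eq.calib}, the triangle inequality amounts to $X_{im}X_{mj}\le X_{ij}X_{mm}$ for $m\notin\{i,j\}$. If $m$ is a hub, the right side is at least $1/\varepsilon$ and the left side is bounded. If $m$ is a town, both factors on the left are at most $X_{mm}=C_m+\varepsilon$. Either one of them equals $\varepsilon\le X_{ij}$, or $i$ is the customer and $j$ is the supplier, in which case $X_{ij}=C_m+\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.threshold}]
Let $k=1+\chi$ and $\rho=\sqrt{r^*}$, so that $\rho+1/\rho=2k$.

(i) We first show that for $\omega\in[1/\rho,\rho]$ and all real $x,y$,
\begin{equation}\label{eq.point}
(y-kx)\sinh x\le\omega(\cosh y-\cosh x),
\end{equation}
with equality only if $x=y=0$. The right side minus the left side is strictly convex in $y$, and is minimized at $y(x)=\operatorname{arsinh}(\sinh x/\omega)$. Call the minimum $f(x)$. The function $f$ is even, $f(0)=0$, and by the envelope theorem
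\[
f'(x)=g(x)\cosh x,\qquad g(x):=kx+(k-\omega)\tanh x-y(x).
\]
We have $g(0)=0$ and, with $q=1/\cosh^2x$,
\[
g'(x)=k+(k-\omega)q-\big(1-(1-\omega^2)q\big)^{-1/2}.
\]
This expression is concave in $q\in[0,1]$. It equals $k-1>0$ at $q=0$, and $2k-\omega-1/\omega\ge0$ at $q=1$. It is therefore positive for $q<1$. Hence $g$ and $f$ are positive for $x>0$, which proves \eqref{eq.point}.

Fix $t\ge1$. The numbers $\omega_i=\sqrt{w_iw'_i}$ differ by a factor of at most $\sqrt{rr'}\le\rho^2$. We may rescale wages so that they lie in $[1/\rho,\rho]$. Let $\mu_i=\sqrt{L_iL'_i}$, $x_i=\ell_i/2$ and $y_i=(\ell_i+u_i)/2$. The bracket in Lemma~\ref{lem.trade}(ii) equals $2\mu_i(\cosh y_i-\cosh x_i)$. Therefore
\[
D_t=4\sum_i\mu_i(y_i-kx_i)\sinh x_i\le4\sum_i\mu_i\omega_i(\cosh y_i-\cosh x_i)\le0,
\]
and $D_t<0$ unless $\ell_t=u_t=0$. By Lemma~\ref{lem.mig}, the equilibria coincide.

(ii) Take $\delta=\chi$, fix $s_1\in(r^*,R)$, and let $K\ge3$ be odd and $M=\lfloor s_1^{K/2}\rfloor$. Let $G^\circ$ be $G$ with the entries $G_{1K}$ and $G_{K1}$ set to zero. Let $G^{\circ\circ}$ be $G$ without its first and last rows and columns. Since $K$ is odd, expanding the determinant gives
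\[
\det G=\det G^\circ-G_{1K}G_{K1}\det G^{\circ\circ}+G_{1K}+G_{K1}.
\]
Both $G^\circ$ and $G^{\circ\circ}$ are symmetric and strictly diagonally dominant with positive diagonal, hence positive definite. The diagonal entries of $G^\circ$ are at most $2k$. Raising them to $2k$ increases the determinant to $\sum_{j=0}^K\rho^{K-2j}\le(K+1)\rho^K$. At $s=s_1$ we have $\pi_0\ge1/2$, so
\[
\det G\le(K+1)\rho^K-a\gamma M/2 .
\]
This is negative for large $K$, because $\sqrt{s_1}>\rho$. Fix such a $K$, with $M\ge2$.

Keep $K$ and $M$, and set $s=1$. Then $(M+1)\pi_0$ and $(M+1)\pi_1$ are both below 2. As $\gamma<1/4$, the matrix $G$ is strictly row diagonally dominant with positive diagonal, so $\det G>0$.

By Lemma~\ref{lem.jacobian}, we can fix $\varepsilon$ such that $\det D\Phi(0)$ is positive at $s=1$ and negative at $s=s_1$. For every small $e$, Lemma~\ref{lem.degree}(ii) gives some $s\in[1,s_1]$ and a second $\chi$-equilibrium with $\|z\|=e$. The baseline has wage ratio $s\le s_1<R$. Relative wages are uniformly continuous in $(s,z)$ on compact sets, so for small $e$ the second wage ratio is also below $R$. Lemma~\ref{lem.static}(ii) completes the proof.
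\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.global}]
Let $\varphi(s)=e^{-s}-1+s$ and $\psi(s)=1-e^{-s}-se^{-s}$. Both are nonnegative. We claim that for $\lambda\in[0,1]$, $z>0$ and real $s$,
\begin{equation}\label{eq.young}
\lambda(1-z)s\le\varphi(s)+z\psi(s)+\frac{\lambda^2}2(z-1)\ln z .
\end{equation}
This is clear if $(1-z)s\le0$. If $z<1$ and $s>0$, put $y=\lambda(1-z)\in[0,1)$. Maximizing over $s$,
\[
ys-\varphi(s)\le y+(1-y)\ln(1-y)=\sum_{p\ge2}\frac{y^p}{p(p-1)}
\le\frac{\lambda^2}2\sum_{p\ge2}\frac{(1-z)^p}{p-1}=\frac{\lambda^2}2(z-1)\ln z .
\]
If $z>1$ and $s<0$, then $\lambda(1-z)s\le zs^2/2+\lambda^2(z-1)^2/(2z)$. Here $s^2/2\le\psi(s)$ and $(z-1)/z\le\ln z$. This proves \eqref{eq.young}.

Compare the given equilibrium with any other at a date $t\ge1$. Normalize its wages so that $w_i\in[1,r]$, and put $s_i=\theta u_i$ and $z_i=L'_i/L_i$. By \eqref{eq.trade}, $S'_{ii}=S_{ii}e^{-s_i}$. For probability vectors, $\KL(p\|q)$ is the sum of the nonnegative terms $p_j\ln(p_j/q_j)-p_j+q_j$. Keeping only the term $j=i$ gives
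\[
\KL(S_i\|S'_i)\ge h\varphi(s_i),\qquad\KL(S'_i\|S_i)\ge h\psi(s_i).
\]
Apply \eqref{eq.young} with $\lambda_i=(w_i-1)/(w_ih)$, which lies in $[0,1]$ by the first hypothesis, and multiply by $w_ih$. Rearranging,
\[
(z_i-1)s_i\le w_i\big[(z_i-1)s_i+h\varphi(s_i)+hz_i\psi(s_i)\big]+\frac{(w_i-1)^2}{2w_ih}(z_i-1)\ln z_i .
\]
Multiply by $L_i$ and sum. By Lemma~\ref{lem.trade}(i), the bracketed terms have a nonpositive sum. Since $(w-1)^2/w$ increases on $[1,\infty)$,
\[
D_t\le\Big(\frac{(r-1)^2}{2rh\theta}-\chi\Big)J_t .
\]
The coefficient is negative by the second hypothesis. Lemma~\ref{lem.mig} then gives $J_t=0$ for all $t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.static}]
(i) Flow utilities along the sequence are bounded. For each country, let $W_t$ be the bounded solution of $W_t=\beta W_{t+1}+\nu\ln\sum_je^{\beta U_{j,t+1}/\nu}$, where $j$ ranges over the country. Put $V_{it}=U_{it}+W_t$. Within the country, $m_{ijt}$ is then independent of $i$ and proportional to $e^{\beta U_{j,t+1}/\nu}$. In a $\delta$-equilibrium, $e^{U_j}$ is proportional to $L_j^{\delta-\zeta}$. With $\delta-\zeta=\nu/\beta$, the share $m_{ijt}$ is proportional to $L_{j,t+1}$, so \eqref{eq.mig} holds. If the sequence is constant from date 0, so is $V$.

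(ii) For $t\ge1$ put $V_{it}=U_{i1}/(1-\beta)$, and define $V_0$ by \eqref{eq.mig}. Within a country, $m_{ij0}$ is proportional to $e^{\beta U_{j1}/(\nu(1-\beta))}$. Since $\chi-\zeta=\nu(1-\beta)/\beta$, it is proportional to $L_{j1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.degree}]
At a solution of \eqref{eq.trade}, let $Q_{ji}=S_{ij}w_iL_i/(w_jL_j)$. Differentiating market clearing in logs, with dots denoting log differentials, gives
\[
(\sigma I-Q-\theta QS)\dot w=-(I-Q)\dot L .
\]
The matrix $(Q+\theta QS)/\sigma$ is positive and stochastic, so the kernel on the left consists of the constant vectors. One market-clearing equation is redundant. By the implicit function theorem and uniqueness, relative wages are smooth in populations and fundamentals. Hence $\Phi$ is smooth in $z$ and jointly continuous in $(z,X,w^0)$.

(i) Consider the homotopy $\delta z_i-\alpha(u_i-u_o)$ for $\alpha\in[0,1]$. We show that its zeros are bounded. Each $u_j$ is bounded below, because $S^0_{jj}e^{-\theta u_j}=S_{jj}\le1$. In a given country, let $i$ maximize $\ell_i$, so that $L_i\ge L^0_i$. Some $j$ has $S_{ij}\ge1/n$. For this $j$, \eqref{eq.trade} gives $w_i/w_j\le nL_j/L_i$ and $w_j/P_i\le A_jn^{1/\theta}$. So $u_i$ is bounded above. At a zero, $0\le\delta(\ell_i-\ell_j)=\alpha(u_i-u_j)$ for every $j$ in the country, and thus $z$ is bounded uniformly in $\alpha$.

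The Brouwer degree of $\Phi$ on a large ball therefore equals that of $z\mapsto\delta z$, which is $1$. If $0$ were the only zero, the degree would be $-1$.

(ii) For small $e$, the degree on the ball of radius $e$ is $1$ at one end of the interval and $-1$ at the other. By homotopy invariance, some parameter value has a zero on the boundary of the ball.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.jacobian}]
In this proof, $\ell$, $u$ and $\dot w$ are first-order log changes at the baseline, and $\ell=0$ at hubs. The change in the flow from $i$ to $j$ is
\[
\xi_{ij}=\ell_i+\dot w_i-\theta\Big(\dot w_j-\sum_kS^0_{ik}\dot w_k\Big).
\]
Market clearing is equivalent to trade balance, $\sum_{j\ne i}(X_{ji}\xi_{ji}-X_{ij}\xi_{ij})=0$ for each $i$.

\textbf{The limit system.} Call the ring and each pair a \emph{bloc}. In each bloc, replace one balance equation by the sum of the bloc's equations divided by $\varepsilon$. Internal flows cancel, so for bloc $b$ the new equation reads $\sum_{i\in b,\,j\notin b}(\xi_{ji}-\xi_{ij})=0$. One of the new equations is redundant, and we replace it by a normalization of wages. This gives a square linear system whose coefficients converge as $\varepsilon\to0$.

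We show below that, in the limit, the equations internal to a bloc determine its relative wages. Adding a constant $\kappa_b$ to $\dot w$ on each bloc $b$ changes the new equation of $b$ by $(1+2\theta)\sum_{b'}|b||b'|(\kappa_{b'}-\kappa_b)$. So the new equations and the normalization determine the levels. The limit system is thus nonsingular, and the solutions converge to its solution.

\textbf{Pairs.} In the limit, the members $i,i'$ of a pair buy only from each other. Balance gives $\ell_i+\dot w_i=\ell_{i'}+\dot w_{i'}$, and hence
\begin{equation}\label{eq.pair}
u_i=\dot w_i-\dot w_{i'}=\ell_{i'}-\ell_i .
\end{equation}

\textbf{The ring.} In the limit, hubs have home share 1, and towns divide their spending equally between themselves and their suppliers. For town $m$, let $v_m$ be its wage change minus its supplier's. Let $\Delta_m$ be the supplier's wage change minus the customer's. Then $u_m=v_m/2$. Net of the supplier's wage change, the flows change as follows:
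\[
\begin{array}{llll}
\text{customer to town:}&-\sigma\Delta_m-\theta v_m,\quad&\text{town to supplier:}&\ell_m+(1+\theta/2)v_m,\\
\text{customer to supplier:}&-\sigma\Delta_m,&\text{supplier to customer:}&\theta\Delta_m .
\end{array}
\]
Let $p=1+3\theta/2$ and $q=2(1+2\theta)$, so that $\gamma=\sigma\theta/(pq)$. Let $\varsigma_0=-1$ and $\varsigma_m=1$ for $m\ge1$. Balance at town $m$ gives the first equation below. Balance at the hubs says that the net clockwise payment $Z$ is the same on every link, which gives the second. The third holds because wage differences sum to zero around the ring:
\[
\ell_m+pv_m+\sigma\Delta_m=0,\qquad
\theta v_m+q\Delta_m=-\frac{\varsigma_mZ}{C_m},\qquad
\sum_m\varsigma_m\Delta_m=0 .
\]
Put $\Sigma=\sum_m\varsigma_m\ell_m$. Multiplying the first two equations by $\varsigma_m$ and summing gives $\sum_m\varsigma_mv_m=-\Sigma/p$ and $Z\sum_mC_m^{-1}=\theta\Sigma/p$. The ratio $\pi_m:=C_m^{-1}/\sum_jC_j^{-1}$ equals $\pi_0$ for $m=0$ and $\pi_1$ for $m\ge1$. Eliminating $\Delta_m$ yields $p(1-\gamma)v_m=-\ell_m+\gamma\varsigma_m\pi_m\Sigma$. This determines all relative wages in the ring, and
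\begin{equation}\label{eq.ring}
u_m=-a\big(\ell_m-\gamma\varsigma_m\pi_m\Sigma\big).
\end{equation}

\textbf{The determinant.} The limit of $D\Phi(0)$ has two complementary invariant subspaces. The first consists of the vectors $z$ that are supported on towns $1,\dots,M$ and sum to zero. There $\ell=z$ on these towns, $\ell=0$ elsewhere, and $\Sigma=0$. By \eqref{eq.ring}, the limit acts as $(\delta+a)I$.

The second consists of the vectors that take a common value $2x_g$ on the rich part of each country $g$. The two parts have equal populations, so $\ell=x_g$ on the rich part and $\ell=-x_g$ on the poor part. Thus $\Sigma=x_1+Mx_K$. By \eqref{eq.pair} and \eqref{eq.ring},
\begin{gather*}
u^{\rm poor}_{g+1}=-u^{\rm rich}_g=x_g+x_{g+1}\quad(g<K),\\
u^{\rm poor}_1=ax_1-a\gamma\pi_0\Sigma,\qquad u^{\rm rich}_K=-ax_K+a\gamma\pi_1\Sigma .
\end{gather*}
Hence the image of $z$ in country $g$ is $2\delta x_g-u^{\rm rich}_g+u^{\rm poor}_g=(Gx)_g$. The limiting determinant is $(\delta+a)^{M-1}2^{-K}\det G$.
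\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Allen and Arkolakis(2014)]{AA} Allen, T. and Arkolakis, C. (2014). Trade and the topography of the spatial economy. \emph{Quarterly Journal of Economics}, 129(3).

\bibitem[Allen et al.(2024)]{AAL} Allen, T., Arkolakis, C., and Li, X. (2024). On the equilibrium properties of spatial models. \emph{American Economic Review: Insights}, 6(4).

\bibitem[Allen et al.(2020)]{AAT} Allen, T., Arkolakis, C., and Takahashi, Y. (2020). Universal gravity. \emph{Journal of Political Economy}, 128(2).

\bibitem[Allen and Donaldson(2020)]{AD} Allen, T. and Donaldson, D. (2020). Persistence and path dependence in the spatial economy. NBER Working Paper 28059.

\bibitem[Alvarez and Lucas(2007)]{AL} Alvarez, F. and Lucas, R. E. (2007). General equilibrium analysis of the Eaton--Kortum model of international trade. \emph{Journal of Monetary Economics}, 54(6).

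\bibitem[Arkolakis et al.(2012)]{ACR} Arkolakis, C., Costinot, A., and Rodr\'iguez-Clare, A. (2012). New trade models, same old gains? \emph{American Economic Review}, 102(1).

\bibitem[Artu\c{c} et al.(2010)]{ACM} Artu\c{c}, E., Chaudhuri, S., and McLaren, J. (2010). Trade shocks and labor adjustment: A structural empirical approach. \emph{American Economic Review}, 100(3).

\bibitem[Bifulco et al.(2022)]{BGKK} Bifulco, P., Gl\"uck, J., Krebs, O., and Kukharskyy, B. (2022). Single and attractive: Uniqueness and stability of economic equilibria under monotonicity assumptions. arXiv:2209.02635.

\bibitem[Caliendo et al.(2019)]{CDP} Caliendo, L., Dvorkin, M., and Parro, F. (2019). Trade and labor market dynamics: General equilibrium analysis of the China trade shock. \emph{Econometrica}, 87(3).

\bibitem[Cameron et al.(2007)]{CCM} Cameron, S., Chaudhuri, S., and McLaren, J. (2007). Trade shocks and labor adjustment: Theory. NBER Working Paper 13463.

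\bibitem[Codenotti et al.(2005)]{CMPV} Codenotti, B., McCune, B., Penumatcha, S., and Varadarajan, K. (2005). Market equilibrium for CES exchange economies: Existence, multiplicity, and computation. In \emph{Proceedings of FSTTCS}.

\bibitem[Fajgelbaum and Gaubert(2020)]{FG} Fajgelbaum, P. D. and Gaubert, C. (2020). Optimal spatial policies, geography, and sorting. \emph{Quarterly Journal of Economics}, 135(2).

\bibitem[Gomes et al.(2010)]{GMS} Gomes, D. A., Mohr, J., and Souza, R. R. (2010). Discrete time, finite state space mean field games. \emph{Journal de Math\'ematiques Pures et Appliqu\'ees}, 93(3).

\bibitem[Kleinman et al.(2023)]{KLR} Kleinman, B., Liu, E., and Redding, S. J. (2023). Dynamic spatial general equilibrium. \emph{Econometrica}, 91(2).

\bibitem[Kucheryavyy et al.(2024)]{KLRC} Kucheryavyy, K., Lyn, G., and Rodr\'iguez-Clare, A. (2024). Spatial equilibria: The case of two regions. \emph{Journal of International Economics}, 152, 104008.

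\bibitem[Lasry and Lions(2007)]{LL} Lasry, J.-M. and Lions, P.-L. (2007). Mean field games. \emph{Japanese Journal of Mathematics}, 2(1).

\bibitem[Li et al.(2026)]{LZZ} Li, C., Zenou, Y., and Zhou, J. (2026). When do markets work? Multiplex networks and efficiency. arXiv:2605.21117.

\bibitem[Mas-Colell(1991)]{MC} Mas-Colell, A. (1991). On the uniqueness of equilibrium once again. In Barnett, W. et al., editors, \emph{Equilibrium Theory and Applications}. Cambridge University Press.

\bibitem[Redding(2016)]{Redding} Redding, S. J. (2016). Goods trade, factor mobility and welfare. \emph{Journal of International Economics}, 101.

\bibitem[Toda and Walsh(2024)]{TW} Toda, A. A. and Walsh, K. J. (2024). Recent advances on uniqueness of competitive equilibrium. \emph{Journal of Mathematical Economics}, 113. arXiv:2402.00998.

\bibitem[Tombe and Zhu(2019)]{TZ} Tombe, T. and Zhu, X. (2019). Trade, migration, and productivity: A quantitative analysis of China. \emph{American Economic Review}, 109(5).

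\end{thebibliography}

\end{document}
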